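\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\zb}{\bar z}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sk}{\mathfrak{s}^k}

\title{Higher Rank Bergman Kernels via the Cauchy--Pompeiu Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
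Let $E$ be a Griffiths-positive Hermitian holomorphic vector bundle over a compact Riemann surface. We give a short proof of Kim's asymptotic expansion of the Bergman function of $\Sym^k E$. The Cauchy--Pompeiu formula, applied to the Bergman projection itself, yields a one-step recursion that produces every coefficient. The metrics need only be smooth, and no powers of $k$ are lost in the $C^p$ estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a positive Hermitian line bundle over a compact K\"ahler manifold of dimension $n$. Summing the squared pointwise norms of an orthonormal basis of holomorphic sections of $L^k$ gives the Bergman function of $L^k$. After work of Tian \cite{Tian} and Ruan \cite{R}, Catlin \cite{Cat} and Zelditch \cite{Z} proved that this function has a complete asymptotic expansion in the powers $k^n, k^{n-1}, \dotsc$. Other proofs are due to Dai, Liu, and Ma \cite{DLM}, Berman, Berndtsson, and Sj\"ostrand \cite{BBS}, Liu and Lu \cite{LL}, and Hezari, Kelleher, Seto, and Xu \cite{HKSX}. The expansion persists when $L^k$ is twisted by a fixed vector bundle. In that case the part of the curvature that grows with $k$ is still scalar.

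Kim \cite{K} studied a situation in which it is not. Let $X$ be a compact Riemann surface with a K\"ahler form $\omega$, and let $(E,h)$ be a Hermitian holomorphic vector bundle over $X$ with Griffiths-positive curvature. Choose a basis $\{s_i\}$ of $H^0(X,\Sym^k E)$ that is orthonormal for $(u,u') = \int_X \langle u,u'\rangle\,\omega$. The Bergman function is now the endomorphism
\[
B_k(x) = \sum_i \langle \cdot, s_i(x)\rangle\, s_i(x)
\]
of $\Sym^k E_x$. We measure endomorphisms in the operator norm, and we define $C^p$ norms with the Chern and Levi-Civita connections. We write $F$ for the curvature of $\Sym^k h$ and $\Delta = \dbar\,\dbar^* + \dbar^*\dbar$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}\label{thm: main}
Suppose that $\omega$ and $h$ are smooth. There are smooth sections $b_{k,0}, b_{k,1}, \dotsc$ of $\End(\Sym^k E)$ such that, for all fixed $j,N,p \geq 0$, we have $\|b_{k,j}\|_{C^p} = O(1)$ and
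\[
2\pi B_k = b_{k,0}\,k + b_{k,1} + \dotsb + b_{k,N}\,k^{1-N} + O(k^{-N})
\]
in the $C^p$ norm as $k \to \infty$. The first two coefficients are
\begin{align*}
b_{k,0} &= \frac{\sqrt{-1}}{k}\Lambda F,\\
b_{k,1} &= -\frac12 (\Lambda\Delta F)(\Lambda F)^{-1} + \frac12 \Scal_\omega \Id
 - \frac{\sqrt{-1}}{2}\Lambda\Big( (\nabla^{1,0}\Lambda F)(\Lambda F)^{-1} \wedge (\nabla^{0,1}\Lambda F)(\Lambda F)^{-1}\Big).
\end{align*}
\end{thm}

Kim \cite[Theorem 1.1]{K} proved this for real-analytic $\omega$ and $h$, with the weaker bounds $O(k^p)$ for the coefficients and $O(k^{p-N})$ for the remainder. The statement printed there omits the factor $2\pi$ and has the opposite sign in the last term of $b_{k,1}$. Both are misprints: the version above agrees with the computations in \cite{K}, and the printed one contradicts the Riemann--Roch formula (see Remark \ref{rem: misprints}).

Since no powers of $k$ are lost, the two special cases treated in \cite{K} need no further estimates.

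\begin{cor}\label{cor: special}
\textup{(1)} If $L_1$ and $L_2$ are positive Hermitian line bundles over $X$, then the Bergman function of $L_1^a \otimes L_2^b$ has a $C^p$ expansion in powers of $a+b$, with coefficients bounded in $C^p$, uniformly in $a,b \geq 0$.

\textup{(2)} If $\sqrt{-1}\Lambda F_h = \lambda \Id$ for a constant $\lambda > 0$, then $b_{k,j} = b_j \Id$ for functions $b_j$ independent of $k$, with $b_0 = \lambda$ and $b_1 = \frac12\Scal_\omega$.
\end{cor}

The proof in \cite{K} follows \cite{BBS}. It builds an approximate reproducing kernel from a matrix-valued phase by a contour deformation, corrects it by analytic amplitudes, and compares the result with the true kernel. We construct no kernel. Instead we fix a point $x$ and study the linear map $\mu$ that cuts off a matrix function defined near $x$, applies the true Bergman projection, and evaluates at $x$. Up to negligible errors, and for an explicit power series $A$,
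\[
2\pi B_k(x) = k\,\mu(A), \qquad \mu(f) = f(0) \ \text{ for holomorphic } f, \qquad \mu(\zb A q) = k^{-1}\mu(g^{-1}\partial_z q),
\]
where $z$ is a coordinate centered at $x$ and $g$ is the density of $\omega$. The middle identity comes from H\"ormander's estimate, and the other two from the Cauchy--Pompeiu formula. Every power series is a holomorphic series plus one of the form $\zb A q$, so these identities determine the expansion. Derivatives are then handled by interpolation. No result of \cite{K} is used, and the rank of $\Sym^k E$ enters no estimate.

Several ingredients have a history. K-frames go back to Bochner \cite{Bo}, and ours is a finite-order version of those in \cite{LL, K}. Correcting cut-off holomorphic functions by H\"ormander's estimate is the idea behind Tian's peak sections \cite{Tian}. The third identity is the counterpart for $\mu$ of the negligible amplitudes of \cite{BBS}, and division followed by differentiation also drives the recursion in \cite[\S5]{K}. For scalar weights in one variable, versions of the method of \cite{BBS} based on Cauchy's formula appear in \cite{AHM, HH}. The simplification here comes from using these ideas on the exact projection at a single point, where finitely many Taylor coefficients suffice.

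Sections \ref{sec: frames} and \ref{sec: projection} establish the three identities, and Sections \ref{sec: recursion} and \ref{sec: global} deduce the expansion. Appendix \ref{sec: computing} contains the formulas for $b_{k,0}$ and $b_{k,1}$ and the proof of Corollary \ref{cor: special}.

\section{K-Frames}\label{sec: frames}

In a holomorphic coordinate we write $\omega = \sqrt{-1}\,g\,dz\wedge d\zb$. Our conventions are $\Lambda\omega = 1$, $|d\zb|^2 = g^{-1}$, and $\Scal_\omega = -g^{-1}\partial_z\partial_{\zb}\log g$. The operators $\nabla_z$ and $\nabla_{\zb}$ are the Chern covariant derivatives along $\partial_z$ and $\partial_{\zb}$. For an endomorphism-valued tensor $T$, let $\|T\|_\infty$ be the supremum of the operator norms of its values on unit tangent vectors, and let $\|T\|_{C^p} = \sum_{i \leq p}\|\nabla^i T\|_\infty$. This is equivalent to the norm in \cite{K}, with constants depending only on $p$.

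We regard $V = \Sym^k E$ as the subbundle of symmetric tensors in $E^{\otimes k}$. (Rescaling the metric of $V$ by a constant changes neither $B_k$ nor $\nabla$.) For $M \in \End E_x$, let $\sk(M)$ be the restriction to $V_x$ of
\[
M \otimes \Id \otimes \dotsb \otimes \Id + \dotsb + \Id \otimes \dotsb \otimes \Id \otimes M.
\]
Then $\|\sk(M)\| \leq k\|M\|$, the inequality $M \geq c$ implies $\sk(M) \geq ck$, and $\sk$ commutes with $\nabla$. Put $R = \sqrt{-1}\Lambda F_h$, which is positive definite by hypothesis, and
\[
Q = \frac{\sqrt{-1}}{k}\Lambda F = \frac1k\,\sk(R).
\]
It follows that there is a constant $c > 0$ with
\begin{equation}\label{eq: Q}
Q \geq c \qquad\text{and}\qquad \|Q\|_{C^p} = O(1) \ \text{ for every } p.
\end{equation}

Choose finitely many coordinate disks $U$, each with a holomorphic frame of $E$, and compact sets $Y \subset U$ whose interiors cover $X$. Until Section \ref{sec: global} we work with one such pair. We take $x \in Y$ and translate the coordinate $z$ so that it vanishes at $x$. We also fix an integer $m \geq 1$. All $O(\cdot)$ estimates are uniform in $x \in Y$, in $z$, and in large $k$. Their constants may depend on $m$ and on orders of differentiation.

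\begin{defn}
A \emph{symbol} is a formal power series $f$ in $z$ and $\zb$ with coefficients in $\End V_x$, depending on $k$ and $x$, such that each coefficient is $O(1)$. We write $f(0)$ for its constant term and $[f]$ for the polynomial formed by its terms of degree less than $2m$.
\end{defn}

Symbols form an algebra. It contains the Taylor series of $g$ and $g^{-1}$, which we denote by the same letters. The symbol that governs the expansion is
\begin{equation}\label{eq: A}
A = g^{-1}\sum_{a,b \geq 0} \frac{\nabla_z^a \nabla_{\zb}^b (gQ)(x)}{a!\,(b+1)!}\, z^a \zb^b.
\end{equation}
Since $A(0) = Q(x)$, \eqref{eq: Q} shows that both $A$ and its formal inverse $A^{-1}$ are symbols. The next lemma identifies $A$ with a rescaled connection matrix.

\begin{lem}\label{lem: frame}
There are constants $\epsilon, c, C > 0$ with the following property. For each $x \in Y$, there is a holomorphic trivialization $V|_D \cong D \times V_x$ over $D = \{|z| < \epsilon\}$, equal to the identity at $x$, in which the matrix $H$ of the metric and the connection matrix $\Gamma = H^{-1}\partial_z H$ satisfy:
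\begin{enumerate}
\item $e^{-Ck|z|^2} \leq H \leq e^{-ck|z|^2}$;
\item $\Gamma$ and each of its derivatives are $O(k)$;
\item $\Gamma = -k g \zb\, \Theta$, where $\Theta = [A] + O(|z|^{2m})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_0$ be the matrix of $h$ in the given frame, so that $\langle u,u'\rangle = u'^* h_0 u$. Set
\[
\tau(z) = \sum_{a=0}^{2m+1} \partial_z^a h_0(x)\frac{z^a}{a!}, \qquad G(z) = \tau(z)^{-1}h_0(x)^{1/2}.
\]
For small $\epsilon$, independent of $x$, the matrix $G$ is a holomorphic change of frame on $D$. The new metric matrix $h_x = G^* h_0 G$, its inverse, and each of their derivatives are bounded uniformly in $x$. Since $G^*$ is antiholomorphic and $\tau G$ is constant,
\[
h_x(0) = \Id, \qquad \partial_z^a h_x(0) = G(0)^*\,\partial_z^a(\tau G)(0) = 0 \quad (1 \leq a \leq 2m+1).
\]
Hence $\eta = h_x^{-1}\partial_z h_x$ satisfies $\partial_z^a\eta(0) = 0$ for $a \leq 2m$. The definition of curvature gives $\partial_{\zb}\eta = -gR$. In the induced trivialization of $V$, we have $H = h_x^{\otimes k}|_{V_x}$ and $\Gamma = \sk(\eta)$, which proves (2).

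Because $h_x$ is Hermitian, the equations above give $h_x = \Id - (gR)(x)|z|^2 + O(|z|^3)$. After decreasing $\epsilon$ we obtain $e^{-C|z|^2} \leq h_x \leq e^{-c|z|^2}$, and (1) follows by taking tensor powers.

On $\End E$ we have $\nabla_{\zb} = \partial_{\zb}$ and $\nabla_z T = \partial_z T + \eta T - T\eta$. The vanishing of the $\partial_z^a\eta(0)$ therefore implies that $\nabla_z^a\nabla_{\zb}^b = \partial_z^a\partial_{\zb}^b$ at $x$ for $a \leq 2m$. Taylor's formula for $\eta$ now reads
\[
\eta = -\zb \sum_{a+b < 2m} \frac{\nabla_z^a\nabla_{\zb}^b(gR)(x)}{a!\,(b+1)!}\,z^a\zb^b + O(|z|^{2m+1}).
\]
Apply $k^{-1}\sk$, which does not increase norms, and divide by $-g\zb$. This proves (3).
\end{proof}

From now on, sections of $V$ over $D$ are viewed as $V_x$-valued functions. Pointwise $O(\cdot)$ bounds for them and for matrix functions on $D$ refer to the fixed norm of $V_x$. The $L^2$ norm $\|u\|$ of a section is always taken with the metric of $V$.

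\section{The Bergman Projection}\label{sec: projection}

Let $Pu = \sum_i (u,s_i)s_i$. This is the orthogonal projection onto $H^0(X,V)$, and the formula makes sense for every integrable section $u$. We need the following case of H\"ormander's estimate. It is obtained by applying \cite[Chapter VIII, Theorem 4.5]{D} to $(1,1)$-forms with values in $W \otimes K_X^{-1}$.

\begin{thm}\label{thm: Hormander}
Let $W$ be a Hermitian holomorphic vector bundle over $(X,\omega)$ with $\sqrt{-1}\Lambda F_W + \Scal_\omega \geq 1$. Then every smooth section $u$ of $W$ lies within $L^2$ distance $\|\dbar u\|$ of $H^0(X,W)$.
\end{thm}

By \eqref{eq: Q}, this applies to $W = V$ for large $k$ and gives $\|u - Pu\| \leq \|\dbar u\|$.

\begin{lem}\label{lem: Cauchy}
If a smooth section $u$ of $V$ over $X$ is holomorphic on $\{|z| < \epsilon/2\}$, then $|\nabla^p u(x)| = O(k^{p+1/2})\|u\|$ for each $p \geq 0$.
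\end{lem}

\begin{proof}
On the disk $|z| < k^{-1/2}$ we have $H \geq e^{-C}$. The monomials $z^j$ are orthogonal on this disk for Lebesgue measure, so $|\partial_z^j u(0)| = O(k^{(j+1)/2})\|u\|$. Each component of $\nabla^p u(x)$ is a linear combination, with bounded coefficients, of terms $\Gamma_1\dotsm\Gamma_l\,\partial_z^j u(0)$. Here $l + j \leq p$, and each $\Gamma_i$ is the value at $0$ of $\Gamma$ or one of its derivatives. The result follows from Lemma \ref{lem: frame}(2).
\end{proof}

The next identity is exact.

\begin{lem}\label{lem: Pompeiu}
For every smooth section $\sigma$ of $V$ with compact support in $D$,
\[
2\pi B_k(x)\sigma(x) = -P\left(\frac{\nabla_z\sigma}{g\zb}\right)(x).
\]
\end{lem}

\begin{proof}
Let $d\Vol = \omega/(2g)$ be Lebesgue measure. The Cauchy--Pompeiu formula states that
\[
\varphi(0) = -\frac1\pi\int_D \frac{\partial_z\varphi}{\zb}\,d\Vol
\]
for $\varphi \in C_c^\infty(D)$. Take $\varphi = \langle\sigma,s_i\rangle$. Since $s_i$ is holomorphic, $\partial_z\varphi = \langle\nabla_z\sigma,s_i\rangle$. Multiply by $2\pi s_i(x)$ and sum over $i$.
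\end{proof}

Fix a function $\chi \in C_c^\infty(D)$ of $z$, independent of $x$ and $k$, that equals $1$ on $\{|z| \leq \epsilon/2\}$. For a bounded measurable function $f : D \to \End V_x$, define $\mu(f) \in \End V_x$ by
\[
\mu(f)v = P(\chi f v)(x), \qquad v \in V_x.
\]

\begin{prop}\label{prop: mu}
Let $f, q : D \to \End V_x$ be $O(1)$, with $f$ measurable and $q$ smooth.
\begin{enumerate}
\item If $f = O(|z|^{2n})$ for a fixed $n \geq 0$, then $\mu(f) = O(k^{-n})$.
\item If $f$ is holomorphic, then $\mu(f) = f(0) + O(k^{-m})$.
\item $2\pi k^{-1}B_k(x) = \mu(\Theta) + O(k^{-m})$.
\item $\mu(\zb\,\Theta q) = k^{-1}\mu(g^{-1}\partial_z q) + O(k^{-m})$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that a section $w$ is supported in $D$ and is $O(|z|^{2n})$. By Lemma \ref{lem: frame}(1), $\|w\|^2$ is at most a constant times $\int_{\mathbb{C}} |z|^{4n}e^{-ck|z|^2}\,d\Vol$. Together with Lemma \ref{lem: Cauchy} and $\|Pw\| \leq \|w\|$, this gives
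\begin{equation}\label{eq: small}
\|w\| = O(k^{-n-1/2}), \qquad Pw(x) = O(k^{-n}).
\end{equation}
This proves (1). Note that \eqref{eq: small} applies with $n = m$ to any $w$ that is $O(1)$ and is supported where $d\chi \neq 0$.

Let $v \in V_x$ be a unit vector. For (2), the section $u = \chi f v - P(\chi f v)$ is holomorphic on $\{|z| < \epsilon/2\}$, and Theorem \ref{thm: Hormander} gives $\|u\| \leq \|(\dbar\chi) f v\| = O(k^{-m-1/2})$. By Lemma \ref{lem: Cauchy}, $f(0)v - \mu(f)v = u(x) = O(k^{-m})$.

Finally, $\nabla_z = \partial_z - kg\zb\,\Theta$ on $V$, so
\[
-\frac{\nabla_z(\chi v)}{g\zb} = k\chi\Theta v - \frac{\partial_z\chi}{g\zb}\,v,
\qquad
-\frac{\nabla_z(\chi\zb q v)}{g\zb} = k\chi\zb\,\Theta q v - \chi\,\frac{\partial_z q}{g}\,v - \frac{\partial_z\chi}{g}\,qv.
\]
Apply Lemma \ref{lem: Pompeiu} to $\sigma = \chi v$ and to $\sigma = \chi\zb q v$, whose values at $x$ are $v$ and $0$. The terms containing $\partial_z\chi$ contribute $O(k^{-m})$ by \eqref{eq: small}. Dividing by $k$ gives (3) and (4).
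\end{proof}

\section{The Recursion}\label{sec: recursion}

Given a symbol $f$, let $f_+$ be the sum of its terms that do not contain $\zb$. Then $q = A^{-1}(f - f_+)/\zb$ is a symbol. We define the symbol $\cL f$ by
\begin{equation}\label{eq: L}
f = f_+ + \zb A q, \qquad \cL f = g^{-1}\partial_z q.
\end{equation}
Neither $A$ nor $\cL$ depends on $m$.

\begin{thm}\label{thm: C0}
For every $N \geq 0$, uniformly in $x \in Y$,
\[
2\pi B_k(x) = \sum_{j=0}^N k^{1-j}\,(\cL^j A)(0) + O(k^{-N}).
\]
\end{thm}

\begin{proof}
Take $m = N+1$. For any symbol $f$, \eqref{eq: L} and Lemma \ref{lem: frame}(3) give the following identities between functions on $D$:
\[
[f] = [f_+] + \zb\,\Theta\,[q] + O(|z|^{2m}), \qquad g^{-1}\partial_z[q] = [\cL f] + O(|z|^{2m-2}).
\]
The polynomial $[f_+]$ is holomorphic and takes the value $f(0)$ at the origin. Parts (1), (2), and (4) of Proposition \ref{prop: mu} therefore yield
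\[
\mu([f]) = f(0) + k^{-1}\mu([\cL f]) + O(k^{-m}).
\]
By parts (3) and (1), $2\pi k^{-1}B_k(x) = \mu([A]) + O(k^{-m})$. Applying the last display to $f = A, \cL A, \dotsc, \cL^N A$ in turn, we obtain
\[
2\pi k^{-1}B_k(x) = \sum_{j=0}^N k^{-j}(\cL^j A)(0) + k^{-m}\mu([\cL^m A]) + O(k^{-m}).
\]
Since $\mu([\cL^m A]) = O(1)$ by part (1), the theorem follows.
\end{proof}

\begin{lem}\label{lem: coefficients}
As a function of $x$, $(\cL^j A)(0)$ is a universal noncommutative polynomial in $Q^{-1}$, the $\nabla_z^a\nabla_{\zb}^b Q$, $g^{-1}$, and the $\partial_z^a\partial_{\zb}^b g$. It is a smooth section of $\End V$ over $U$, and each of its covariant derivatives is $O(1)$ on $Y$.
\end{lem}

\begin{proof}
By \eqref{eq: A}, every coefficient of $A$, $A^{-1}$, and $g^{-1}$ is such a polynomial. By \eqref{eq: L} and induction on $j$, so is every coefficient of $\cL^j A$. The bounds follow from \eqref{eq: Q}, the Leibniz rule, and $\nabla(Q^{-1}) = -Q^{-1}(\nabla Q)Q^{-1}$.
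\end{proof}

\section{Global Asymptotic Expansion}\label{sec: global}

It remains to estimate derivatives of the remainder. We use Landau's inequality, with constants that do not depend on the bundle.

\begin{lem}\label{lem: Landau}
For every smooth $\End V$-valued tensor $T$ on $X$ and every $t > 0$,
\[
\|\nabla T\|_\infty \leq \frac2t\|T\|_\infty + \frac t2\|\nabla^2 T\|_\infty.
\]
\end{lem}

\begin{proof}
Along a unit-speed geodesic, choose parallel unit tangent fields $\xi_1, \dotsc, \xi_p$ and parallel unit sections $v, w$ of $V$. Put $\varphi = \langle T(\xi_1,\dotsc,\xi_p)v, w\rangle$. Then $|\varphi| \leq \|T\|_\infty$ and $|\varphi''| \leq \|\nabla^2 T\|_\infty$, so Taylor's formula on $[0,t]$ bounds $|\varphi'(0)|$ by the right-hand side. The supremum of $|\varphi'(0)|$ over all choices is $\|\nabla T\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take a partition of unity, independent of $k$, subordinate to the interiors of the sets $Y$. Use it to patch the local sections $x \mapsto (\cL^j A)(0)^*$ into a global section $b_{k,j}$. (Taking adjoints serves only to put the factors of $b_{k,1}$ in the order used in \cite{K}.) By Lemma \ref{lem: coefficients}, $\|b_{k,j}\|_{C^p} = O(1)$ for all $j$ and $p$. Set
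\[
\cE_N = 2\pi B_k - \sum_{j=0}^N b_{k,j}k^{1-j}.
\]
Since $B_k$ is self-adjoint, Theorem \ref{thm: C0} gives $\|\cE_N\|_\infty = O(k^{-N})$ for every $N$.

Let $e(x) : H^0(X,V) \to V_x$ be evaluation at $x$, so that $B_k = ee^*$. Viewing $e$ as a section of $\Hom(H^0(X,V),V)$, we have $\|\nabla^p e\|_\infty = O(k^{p+1/2})$ by Lemma \ref{lem: Cauchy}. The Leibniz rule then gives $\|\nabla^p B_k\|_\infty = O(k^{p+1})$. Hence $\|\nabla^p\cE_N\|_\infty = O(k^{p+1})$ for all $N$ and $p$.

We now show by induction on $p$ that $\|\nabla^p\cE_N\|_\infty = O(k^{-N})$ for every $N$. Assume this for $p$. Given $N$, apply Lemma \ref{lem: Landau} to $T = \nabla^p\cE_{N'}$ with $N' = 2N+p+3$ and $t = k^{-N-p-3}$. We obtain
\[
\|\nabla^{p+1}\cE_{N'}\|_\infty = O(t^{-1}k^{-N'}) + O(tk^{p+3}) = O(k^{-N}).
\]
The difference $\cE_N - \cE_{N'} = \sum_{N < j \leq N'} b_{k,j}k^{1-j}$ is $O(k^{-N})$ in $C^{p+1}$, which completes the induction. The formulas for $b_{k,0}$ and $b_{k,1}$ are proved in Proposition \ref{prop: computation}.
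\end{proof}

\appendix

\section{Computing $b_{k,0}$ and $b_{k,1}$}\label{sec: computing}

\begin{prop}\label{prop: computation}
We have $b_{k,0} = Q$ and
\begin{equation}\label{eq: b1}
b_{k,1} = \frac{1}{2g}\nabla_{\zb}\big((\nabla_z Q)Q^{-1}\big) + \frac12\Scal_\omega\Id.
\end{equation}
These are the expressions in Theorem \ref{thm: main}.
\end{prop}

\begin{proof}
We have already seen that $A(0) = Q(x)$. For $f = A$, the quotient $q$ in \eqref{eq: L} agrees with $A^{-1}\partial_{\zb}A$ modulo $\zb$. Writing $S = gA$, we find
\[
g(x)\,(\cL A)(0) = \partial_z(A^{-1}\partial_{\zb}A)(0) = \partial_z(S^{-1}\partial_{\zb}S)(0) - \partial_z\partial_{\zb}\log g(x).
\]
By \eqref{eq: A}, the coefficients of $1$, $z$, $\zb$, and $z\zb$ in $S$ are the values at $x$ of $gQ$, $\nabla_z(gQ)$, $\frac12\nabla_{\zb}(gQ)$, and $\frac12\nabla_z\nabla_{\zb}(gQ)$. Thus, at $x$,
\[
\partial_z(S^{-1}\partial_{\zb}S)(0) = \frac12\nabla_z\big((gQ)^{-1}\nabla_{\zb}(gQ)\big) = \frac12\nabla_z(Q^{-1}\nabla_{\zb}Q) + \frac12\partial_z\partial_{\zb}\log g.
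\]
So $(\cL A)(0) = \frac{1}{2g}\nabla_z(Q^{-1}\nabla_{\zb}Q) + \frac12\Scal_\omega\Id$, and its adjoint is the right-hand side of \eqref{eq: b1}. This expression does not depend on the coordinate, so the partition of unity leaves it unchanged.

To rewrite it, note that $\Lambda F = -\sqrt{-1}\,kQ$ and $\sqrt{-1}\Lambda(dz\wedge d\zb) = g^{-1}$. The K\"ahler identity $\dbar^* = -\sqrt{-1}\,[\Lambda,\nabla^{1,0}]$ gives $\dbar^*F = k\nabla^{1,0}Q$, and hence $\Delta F = k\nabla_{\zb}\nabla_z Q\,d\zb\wedge dz$. Therefore
\begin{align*}
-(\Lambda\Delta F)(\Lambda F)^{-1} &= g^{-1}(\nabla_{\zb}\nabla_z Q)Q^{-1},\\
\sqrt{-1}\Lambda\Big((\nabla^{1,0}\Lambda F)(\Lambda F)^{-1}\wedge(\nabla^{0,1}\Lambda F)(\Lambda F)^{-1}\Big) &= g^{-1}(\nabla_z Q)Q^{-1}(\nabla_{\zb}Q)Q^{-1}.
\end{align*}
The first line minus the second is $g^{-1}\nabla_{\zb}((\nabla_z Q)Q^{-1})$, as required.
\end{proof}

\begin{rem}\label{rem: misprints}
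Formula \eqref{eq: b1} can also be written as
\[
b_{k,1} = -\frac12\Lambda\dbar\big((\dbar^*F)(\Lambda F)^{-1}\big) + \frac12\Scal_\omega\Id.
\]
This is the last formula of \cite[Proposition B.1]{K}, where matrices act on row vectors and products are therefore reversed. The factor $1/2\pi$ is present in the proofs in \cite[\S6]{K}.

Both corrections to the printed statement are forced already when $E$ is a line bundle. Then $Q = R$, and for large $k$ the Riemann--Roch formula reads
\[
2\pi\int_X B_k\,\omega = k\int_X R\,\omega + \frac12\int_X\Scal_\omega\,\omega.
\]
This agrees with Theorem \ref{thm: main}, because the first term of \eqref{eq: b1} integrates to zero. Reversing the sign of the last term in Theorem \ref{thm: main} would add $\int_X|\partial\log R|^2\,\omega$ to the integral of $b_{k,1}$, and this is positive unless $R$ is constant.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor: special}]
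For (1), take $E = L_1 \oplus L_2$, so that $V = \bigoplus_{a+b=k}L_1^a\otimes L_2^b$. This splitting is orthogonal and parallel. It is preserved by $B_k$ and $Q$, and hence by each $b_{k,j}$, by Lemma \ref{lem: coefficients}. Now restrict Theorem \ref{thm: main} to a summand. For (2), we have $Q = \lambda\Id$, so the claim follows from Lemma \ref{lem: coefficients} and Proposition \ref{prop: computation}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} Y. Ameur, H. Hedenmalm, and N. Makarov, \emph{Berezin transform in polynomial Bergman spaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1533--1584.

\bibitem{BBS} R. Berman, B. Berndtsson, and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{Bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. \textbf{53} (1947), 179--195.

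\bibitem{Cat} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, Boston, 1999, 1--23.

\bibitem{DLM} X. Dai, K. Liu, and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{D} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem{HH} A. Haimi and H. Hedenmalm, \emph{Asymptotic expansion of polyanalytic Bergman kernels}, J. Funct. Anal. \textbf{267} (2014), 4667--4731.

\bibitem{HKSX} H. Hezari, C. Kelleher, S. Seto, and H. Xu, \emph{Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann--Fock model}, J. Geom. Anal. \textbf{26} (2016), 2602--2638.

\bibitem{K} S. Kim, \emph{Higher rank Bergman kernels on compact Riemann surfaces}, arXiv:2505.12241 (2025).

\bibitem{LL} C.-J. Liu and Z. Lu, \emph{Abstract Bergman kernel expansion and its applications}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1467--1495.

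\bibitem{R} W.-D. Ruan, \emph{Canonical coordinates and Bergman metrics}, Comm. Anal. Geom. \textbf{6} (1998), 589--631.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Z} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
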